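\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theor}[defn]{Theorem}
\newtheorem{pro}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coro}[defn]{Corollary}

\newcommand{\CS}{\mathcal{CS}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\LPb}{\mathsf{FOLPb}}
\newcommand{\JT}{\mathsf{FOJT45}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\jb}{\mathsf{b}}
\newcommand{\fv}{\mathit{fv}}
\newcommand{\pa}{\mathit{par}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
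\newcommand{\js}[2]{{#1}{:}_{#2}\,}

\title{Constant domain completeness for first-order justification logic\\ with arbitrary constant specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fitting and Salvatore proved that the first-order logic of proofs with the Barcan axiom, $\LPb$, is complete for fully explanatory constant domain models, provided the language is countable and the constant specification is variant closed and axiomatically appropriate. We remove all three hypotheses, and show that strong completeness for constant domain models needs none of them either. We then determine exactly when an arbitrary first-order justification logic is strongly complete for its fully explanatory constant domain models: it must internalize its theorems and prove explicit Barcan formulas, and this suffices. For first-order $\mathsf{JT45}$ strong completeness is again unconditional, but validity in fully explanatory models can be $\Pi^1_1$-hard for a decidable, variant closed constant specification. Strong completeness for fully explanatory models extends to a family of universal frame conditions, and fails for the counterpart of $\mathsf{S4.2}$.
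\end{abstract}

\section{Introduction}

In a justification logic the modal assertion $\Box\varphi$ gives way to assertions $\js{t}{}\varphi$, in which a term $t$ names a reason for $\varphi$. The subject began with Artemov's Logic of Proofs, an explicit form of $\mathsf{S4}$ \cite{Art01}, and explicit forms of many other modal logics are now known \cite{Fit16}. Their possible world semantics \cite{Fit05} adds an evidence function to a Kripke model. In every such model, whatever is justified is necessary. When the converse also holds the model is called \emph{fully explanatory}. These are the models in which $\Box\varphi$ means precisely that $\js{t}{}\varphi$ for some $t$.

The first-order logic of proofs is due to Artemov and Yavorskaya \cite{AY11}, and Fitting \cite{Fit14} gave it a semantics with growing domains. Fitting and Salvatore added an explicit Barcan axiom, obtaining $\LPb$, and proved completeness for constant domains with a fully explanatory canonical model \cite[Theorems 8.3 and 8.5]{FS}. They did the same for $\JT$, the explicit form of first-order $\mathsf{S5}$. Their construction, which also handles infinite sets of sentences, rests on three hypotheses: the language is countable, the constant specification is variant closed, and it is axiomatically appropriate. More recently Yavorskaya and Popova \cite{YP} proved strong completeness without the last two hypotheses for a logic with binding modalities. Their models have growing domains and are not required to be fully explanatory.

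Here we settle which hypotheses constant domain completeness needs. For every constant specification, in a language of any size, $\LPb$ is strongly complete for constant domain models (Theorem~\ref{strong}) and weakly complete for fully explanatory ones (Theorem~\ref{weak}). Our main result, Theorem~\ref{main}, concerns strong completeness and full explanation together, and it allows arbitrary additional operations and axioms. A logic is strongly complete for its fully explanatory constant domain models \emph{if and only if} it internalizes its theorems and proves explicit Barcan formulas. For $\LPb$ and $\JT$ this amounts to internalization alone. The two logics differ over weak completeness. If axiomatic appropriateness is simply dropped, the fully explanatory models of $\JT$ may have no recursive axiomatization at all (Theorem~\ref{hard}). Finally, Fitting and Salvatore expected their work to extend to other logics with a Barcan axiom. We confirm this for a large family of frame conditions, and show that it has a limit at $\mathsf{S4.2}$ (Section~\ref{frames}).

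We treat justification assertions as atomic formulas of classical logic. This idea comes from the propositional semantics of Mkrtychev \cite{Mkr} and Artemov \cite{Art12}; first-order one-world models appear in \cite{Fit14}, under both hypotheses on the constant specification. The canonical accessibility relation and evidence function are those of \cite{Fit14,FS}. In place of the templates of \cite{FS} we use a back-and-forth argument between saturated structures, patterned on the classical proofs of preservation theorems in \cite[Chapter 5]{CK}.

\section{Languages and Axiom Systems}

We use the syntax of \cite{FS}, leaving room for more symbols.

\begin{defn}[Language]
There are individual variables $x_0,x_1,\dots$, infinitely many predicate symbols of each arity $n\geq0$, justification variables $p_0,p_1,\dots$ and justification constants $c_0,c_1,\dots$. Terms are built from justification variables and constants by the binary operations $\cdot$ and $+$ and by a unary operation $\gen_x$ for each individual variable $x$. Any number of further predicate symbols, justification variables, constants and finitary operations may be added. Formulas are given by
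\[
\varphi ::= Px_1\dots x_n \mid \bot \mid (\varphi\to\varphi)\mid \forall x\varphi\mid \js{t}{X}\varphi ,
\]
with $X$ a finite set of individual variables. The number of formulas is denoted by $\kappa$.
\end{defn}

We put $\neg\varphi=(\varphi\to\bot)$ and define the other connectives and $\exists$ as usual. An empty subscript is omitted, and $Xy$ stands for $X\cup\{y\}$ where $y\notin X$.

\begin{defn}[Free occurrences]
The free occurrences in $\js{t}{X}\varphi$ are those in the subscript and the free occurrences in $\varphi$ of members of $X$. All others are bound, so $\fv(\js{t}{X}\varphi)=X$. The index of $\gen_x$ does not count as an occurrence. A variable $y$ is \emph{free for $x$} in $\varphi$ if no free occurrence of $x$ in $\varphi$ lies in a subformula $\forall y\psi$, or in a subformula $\js{t}{X}\psi$ with $y\in\fv(\psi)\setminus X$. We abbreviate
\[
[t]\varphi \;=\; \js{t}{\fv(\varphi)}\varphi .
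\]
\end{defn}

The axiom schemes are listed in Figure~\ref{axioms}. For \textbf{A1} we take a standard Hilbert system that includes $\varphi\to(\psi\to\varphi)$, and $\forall x\varphi\to\varphi(y/x)$ for $y$ free for $x$.

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{ll}
\textbf{A1} & the schemes of classical first-order logic\\[2pt]
\textbf{A2} & $\js{t}{Xy}\varphi\to\js{t}{X}\varphi$, if $y\notin\fv(\varphi)$\\[2pt]
\textbf{A3} & $\js{t}{X}\varphi\to\js{t}{Xy}\varphi$\\[2pt]
\textbf{B2} & $\js{t}{X}(\varphi\to\psi)\to(\js{s}{X}\varphi\to\js{(t\cdot s)}{X}\psi)$\\[2pt]
\textbf{B3} & $\js{t}{X}\varphi\to\js{(t+s)}{X}\varphi$ and $\js{s}{X}\varphi\to\js{(t+s)}{X}\varphi$\\[2pt]
\textbf{B5} & $\js{t}{X}\varphi\to\js{\gen_x(t)}{X}\forall x\varphi$, if $x\notin X$\\[8pt]
\textbf{B1} & $\js{t}{X}\varphi\to\varphi$\\[2pt]
\textbf{B4} & $\js{t}{X}\varphi\to\js{!t}{X}\js{t}{X}\varphi$\\[2pt]
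\textbf{Bb} & $\forall y\,\js{t}{Xy}\varphi\to\js{\jb(t)}{X}\forall y\varphi$
\end{tabular}}
\caption{The six core schemes, followed by the three further schemes of $\LPb$.}\label{axioms}
\end{figure}

\begin{defn}[Logics]
A \emph{logic} $\J$ is an axiom system whose rules are modus ponens and generalization and whose axioms include the six core schemes. Its other axioms are arbitrary and need not be schematic. A set $\Gamma$ is \emph{consistent} if $\nvdash\neg\bigwedge\Gamma_0$ for every finite $\Gamma_0\subseteq\Gamma$.

A \emph{constant specification} $\CS$ for a list of schemes is any set of formulas $\js{c}{}\alpha$, with $c$ a constant and $\alpha$ an instance of one of the schemes. It is \emph{axiomatically appropriate} if every instance receives a constant, and \emph{variant closed} if it is closed under renaming the free variables of $\alpha$. The logic $\LPb_{\CS}$ has the extra operations $!$ and $\jb$, and its axioms are those of Figure~\ref{axioms} together with the members of $\CS$.
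\end{defn}

\begin{defn}[Internalization and the Barcan property]
A logic has \emph{internalization} if for every theorem $\varphi$ there is a term $t$ with $\vdash[t]\varphi$. It has the \emph{Barcan property} if for all $t$, $\varphi$ and $y$ there is a term $s$ with $\vdash\forall y[t]\varphi\to[s]\forall y\varphi$.
\end{defn}

\begin{lemma}[Basic theorems]\label{basic}
Items 1--3 hold in every logic, item 4 holds given internalization, and item 5 holds given internalization and the Barcan property.
\begin{enumerate}
\item $\vdash[t](\varphi\to\psi)\to([s]\varphi\to[t\cdot s]\psi)$.
\item $\vdash[t]\varphi\vee[s]\varphi\to[t+s]\varphi$.
\item If $\vec y$ lists $\fv(\varphi)\setminus X$, then $\vdash\js{t}{X}\varphi\to[s]\forall\vec y\varphi$ for some $s$.
\item If $\vdash\varphi\to\psi$, then for each $t$ there is an $s$ with $\vdash[t]\varphi\to[s]\psi$.
\item For $k\geq1$ and any $t_i,\varphi_i$, there is an $s$ with $\vdash\forall y([t_1]\varphi_1\vee\dots\vee[t_k]\varphi_k)\to[s]\forall y(\varphi_1\vee\dots\vee\varphi_k)$.
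\end{enumerate}
\end{lemma}

\begin{proof}
For 1, enlarge the subscript of $s$ by \textbf{A3}, apply \textbf{B2}, and shrink the resulting subscript by \textbf{A2}. Item 2 is \textbf{B3}. Item 3 follows by repeated use of \textbf{B5} and then \textbf{A2}. For 4, internalize $\varphi\to\psi$ and use 1. For 5, items 4 and 2 give a single term $u$ with $\vdash\bigvee_i[t_i]\varphi_i\to[u]\bigvee_i\varphi_i$. Quantify both sides and use the Barcan property.
\end{proof}

\begin{pro}\label{lpbprops}
$\LPb_{\CS}$ always has the Barcan property. It has internalization iff for each axiom $\alpha$ of Figure~\ref{axioms} there is a term $t$ with $\vdash[t]\alpha$.
\end{pro}

\begin{proof}
The Barcan property comes from \textbf{Bb} if $y\in\fv(\varphi)$, and from \textbf{B5} otherwise. The nontrivial half of the second claim is an induction on proofs. Use \textbf{B4} for members of $\CS$, Lemma~\ref{basic}(1) for modus ponens, and the Barcan property for generalization.
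\end{proof}

By \textbf{A3}, an axiomatically appropriate $\CS$ therefore gives internalization. The converse fails. Assign a constant $c$ to every axiom except $\alpha=Px\to(Px\to Px)$. This specification is neither axiomatically appropriate nor variant closed, yet $[c]\alpha$ follows from $\js{c}{}\alpha(z/x)$ by \textbf{A3}, generalization and instantiation.

\section{Semantics}

\begin{defn}[$\D$-formulas]
Let $\sigma$ map some individual variables into a set $\D$. Then $\varphi\sigma$ is obtained by replacing the free occurrences of each $x\in\dom\sigma$ with $\sigma(x)$, subscripts still being read as sets. Such an expression is a \emph{$\D$-formula}, and it is \emph{closed} if no variable is free in it. The members of $\D$ occurring in a $\D$-formula $\psi$ are its \emph{parameters}, and form the set $\pa(\psi)$. We write $[t]\psi$ for $\js{t}{\pa(\psi)\cup\fv(\psi)}\psi$, so that $([t]\psi)\sigma=[t](\psi\sigma)$.
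\end{defn}

In a closed $\D$-formula $\js{t}{X}\varphi$ we have $\pa(\varphi)\subseteq X\subseteq\D$, although $\varphi$ itself may have free variables. Any finitely many $\D$-formulas can be written as $\varphi_1\rho,\dots,\varphi_n\rho$ for one injective $\rho$, by replacing their parameters with distinct new variables. We do this tacitly whenever we apply a theorem to $\D$-formulas. If $f$ is a function defined on $\pa(\theta)$, then $f(\theta)$ is the result of applying $f$ to the parameters of $\theta$.

\begin{defn}[Structures and truth]
A \emph{structure} is a tuple $\langle\W,\R,\D,\I,\E\rangle$. Here $\W$ and $\D$ are nonempty, $\R\subseteq\W\times\W$, $\I(P,w)\subseteq\D^n$ for each $n$-ary $P$ and $w\in\W$, and $\E(t,\varphi)\subseteq\W$ for each term $t$ and $\D$-formula $\varphi$. Truth of closed $\D$-formulas at $w$ is classical for atoms, $\bot$, $\to$ and $\forall$, with quantifiers ranging over $\D$. We put $w\Vdash\js{t}{X}\varphi$ iff $w\in\E(t,\varphi)$ and every closed instance of $\varphi$ is true at every $v$ with $w\R v$.

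A formula is \emph{valid} in a structure if all its closed instances are true everywhere. A \emph{model of $\J$} is a structure in which all theorems of $\J$ are valid. A structure has \emph{strong evidence} if $w\in\E(t,\varphi)$ implies $w\Vdash\js{t}{\pa(\varphi)}\varphi$. It is \emph{fully explanatory} if, whenever a closed $\D$-formula $\theta$ is true at all $v$ with $w\R v$, there is a term $t$ with $w\Vdash[t]\theta$.
\end{defn}

All our structures thus have constant domains.

\begin{defn}[Fitting models]\label{fitting}
A structure is a \emph{Fitting model for $\LPb$} if $\R$ is reflexive and transitive and $\E$ satisfies the following conditions.
\begin{description}
\item[$\cdot$ Condition] $\E(t,\varphi\to\psi)\cap\E(s,\varphi)\subseteq\E(t\cdot s,\psi)$.
\item[$+$ Condition] $\E(t,\varphi)\cup\E(s,\varphi)\subseteq\E(t+s,\varphi)$.
\item[$!$ Condition] $\E(t,\varphi)\subseteq\E(!t,\js{t}{X}\varphi)$ for all finite $X$ with $\pa(\varphi)\subseteq X\subseteq\D$.
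\item[$\R$ Closure] $w\in\E(t,\varphi)$ and $w\R v$ imply $v\in\E(t,\varphi)$.
\item[Instantiation] $\E(t,\varphi)\subseteq\E(t,\varphi(a/x))$ for all $a\in\D$.
\item[$\gen_x$ Condition] $\E(t,\varphi)\subseteq\E(\gen_x(t),\forall x\varphi)$.
\item[$\jb$ Condition] $\bigcap_{a\in\D}\E(t,\varphi(a/y))\subseteq\E(\jb(t),\forall y\varphi)$.
\end{description}
It \emph{meets} $\CS$ if $\E(c,\alpha)=\W$ for each $\js{c}{}\alpha\in\CS$.
\end{defn}

Soundness is known for all constant specifications: a Fitting model for $\LPb$ that meets $\CS$ is a model of $\LPb_{\CS}$ \cite[Theorem 4.1]{FS}. This is checked one axiom at a time, so the size of the language plays no part.

\begin{defn}[Completeness]
A set $\Gamma$ of formulas, possibly with free variables, is \emph{satisfied} in a structure if there are a world $w$ and an assignment $\sigma$ such that $w\Vdash\varphi\sigma$ for all $\varphi\in\Gamma$. A logic is \emph{strongly complete} for a class of structures if every consistent set is satisfied in some member of the class. It is \emph{weakly complete} for the class if it proves every sentence valid throughout the class.
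\end{defn}

\section{Parameters and Worlds}

Fix a logic $\J$. In \cite{FS} witnesses are added to the axiom system, and variant closure is used to extend the constant specification to them. We leave the axiom system alone and put parameters only into its theorems.

\begin{defn}[Derivability]
A closed $\D$-formula is \emph{derivable} if it is $\varphi\tau$ for some theorem $\varphi$ and some $\tau$. A set $\Delta$ of closed $\D$-formulas is \emph{consistent} if $\neg\bigwedge\Delta_0$ is not derivable for any finite $\Delta_0\subseteq\Delta$.
\end{defn}

These notions do not change when $\D$ is enlarged.

\begin{lemma}[Renaming]\label{renaming}
Let $\rho$ be defined and injective on $\fv(\psi)$. If $\psi\rho$ is derivable, then $\vdash\psi$.
\end{lemma}

\begin{proof}
Let $\psi\rho=\varphi\tau$ with $\vdash\varphi$. Then $\varphi$ and $\psi$ have the same bound occurrences, and $\psi$ results from $\varphi$ by replacing each free $x$ with the variable $y\in\fv(\psi)$ such that $\rho(y)=\tau(x)$. We carry out this replacement in two rounds. First change the free variables of $\varphi$, one at a time, into distinct variables that occur in neither formula. Then change these, one at a time, into the required variables of $\psi$.

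At every step the incoming variable is free for the outgoing one. In the first round this is because it is new. In the second round a failure would produce an occurrence that is bound in one of $\varphi,\psi$ and free in the other. So every step preserves provability, by generalization and instantiation.
\end{proof}

In particular, if $\Gamma$ is consistent and $\sigma$ is an injective assignment, then $\Gamma\sigma$ is consistent.

\begin{defn}[Worlds]\label{world}
A \emph{$\J$-world over} a nonempty set $\D$ is a set $M$ of closed $\D$-formulas such that:
\begin{enumerate}
\item $\bot\notin M$;
\item $\theta\to\eta\in M$ iff $\theta\notin M$ or $\eta\in M$;
\item $\forall x\varphi\in M$ iff $\varphi(a/x)\in M$ for every $a\in\D$;
\item every derivable closed $\D$-formula belongs to $M$.
\end{enumerate}
\end{defn}

\begin{pro}[Henkin extension]\label{henkin}
Let $|A|\leq\kappa$. Every consistent set $\Delta$ of closed $A$-formulas is contained in a $\J$-world over some $\D\supseteq A$ with $|\D|=\kappa$.
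\end{pro}

\begin{proof}
Let $\D=A\cup H$, where $H$ consists of $\kappa$ new elements. Closed $\D$-formulas obey three principles.
\begin{enumerate}
\item[(i)] Tautological consequences of derivable formulas are derivable.
\item[(ii)] $\forall x\varphi\to\varphi(a/x)$ is derivable.
\item[(iii)] If $\theta\to\varphi(a/x)$ is derivable and $a$ occurs in neither $\theta$ nor $\varphi$, then $\theta\to\forall x\varphi$ is derivable.
\end{enumerate}
For (i), replace the parameters with distinct new variables and use Lemma~\ref{renaming}. For (ii) and (iii), write $\theta=\theta'\rho$ and $\varphi=\varphi'\rho$, where $\rho$ is a bijection from new variables, different from $x$, to the parameters involved. Extend $\rho$ by $x\mapsto a$. Then (ii) is an instance of the axiom $\forall x\varphi'\to\varphi'$. In (iii) the extended map is still injective, so $\vdash\theta'\to\varphi'$ by Lemma~\ref{renaming}. Since $x\notin\fv(\theta')$, we get $\vdash\theta'\to\forall x\varphi'$.

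List the closed $\D$-formulas of the form $\forall x\varphi$ in order type $\kappa$. For each in turn, add $\varphi(a/x)\to\forall x\varphi$ to $\Delta$, choosing $a\in H$ that occurs neither in $\varphi$ nor in an earlier addition. By (i) and (iii) consistency is preserved. By (i) and (ii), any maximal consistent extension of the result is a $\J$-world.
\end{proof}

\section{Completeness for Every Constant Specification}

\begin{defn}[Models built from worlds]
For a $\J$-world $M$ let
\[
M^\#=\{\theta \mid \theta\text{ is closed and }[t]\theta\in M\text{ for some }t\}.
\]
A nonempty set $\W$ of $\J$-worlds over a common $\D$ determines a structure $\M(\W)$ as follows.
\begin{itemize}
\item $M\R N$ iff $M^\#\subseteq N$.
\item $\vec a\in\I(P,M)$ iff $P\vec a\in M$.
\item $M\in\E(t,\varphi)$ iff $\js{t}{\pa(\varphi)}\varphi\in M$.
\end{itemize}
\end{defn}

By \textbf{A2} and \textbf{A3}, for every closed $\js{t}{X}\varphi$ we have
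\begin{equation}\label{ev}
M\in\E(t,\varphi)\quad\text{iff}\quad\js{t}{X}\varphi\in M .
\end{equation}

\begin{lemma}[Truth lemma]\label{truth}
In $\M(\W)$, for every closed $\D$-formula $\theta$, we have $M\Vdash\theta$ iff $\theta\in M$. Hence $\M(\W)$ is a model of $\J$ with strong evidence.
\end{lemma}

\begin{proof}
We use induction on $\theta$. Definition~\ref{world} takes care of every case except $\js{t}{X}\varphi$. If this formula is true at $M$, it belongs to $M$ by \eqref{ev}. Conversely, suppose it belongs to $M$. Then $M\in\E(t,\varphi)$, and Lemma~\ref{basic}(3) puts the universal closure of $\varphi$ in $M^\#$. So if $M\R N$, every closed instance of $\varphi$ belongs to $N$, and is true there by the induction hypothesis.
\end{proof}

\begin{lemma}[Evidence conditions]\label{conditions}
If $\J=\LPb_{\CS}$, then $\M(\W)$ is a Fitting model for $\LPb$ meeting $\CS$.
\end{lemma}

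\begin{proof}
Reflexivity follows from \textbf{B1}. If $\js{t}{X}\varphi\in M$, then \textbf{B4} puts this formula in $M^\#$, and hence in every $N$ with $M\R N$. This gives $\R$ Closure. It also shows that $M\R N$ implies $M^\#\subseteq N^\#$, so $\R$ is transitive.

By \eqref{ev}, the $\cdot$, $+$, $!$ and $\gen_x$ Conditions follow from closed instances of \textbf{B2}, \textbf{B3}, \textbf{B4} and \textbf{B5}, in which $X$ is a finite subset of $\D$ containing the parameters involved.

For the remaining two conditions let $X=\pa(\varphi)$. The variable $x$ is not free in $\js{t}{X}\varphi$, so replacing $x$ with $a$ in $\js{t}{X}\varphi\to\js{t}{Xx}\varphi$ yields
\[
\js{t}{X}\varphi\to\js{t}{X\cup\{a\}}\varphi(a/x).
\]
This is a closed instance of \textbf{A3}, and Instantiation follows. Next, if $M\in\E(t,\varphi(a/y))$ for all $a$, then $\forall y\,\js{t}{Xy}\varphi\in M$ by \eqref{ev} and Definition~\ref{world}(3). Now \textbf{Bb} gives $M\in\E(\jb(t),\forall y\varphi)$.

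Finally, $\CS$ is met because it is contained in every $\J$-world.
\end{proof}

\begin{theor}[Strong completeness]\label{strong}
Every logic is strongly complete for its one-world models. For every constant specification $\CS$, the logic $\LPb_{\CS}$ is strongly complete for the one-world Fitting models meeting $\CS$.
\end{theor}

\begin{proof}
Let $\Gamma$ be consistent and let $\sigma$ be an injective assignment. By Proposition~\ref{henkin}, $\Gamma\sigma$ is contained in some $\J$-world $M$. Apply Lemmas~\ref{truth} and~\ref{conditions} to $\M(\{M\})$.
\end{proof}

The first statement applies also to logics without \textbf{Bb}. So constant domains alone do not force a Barcan principle on a justification logic. We will see in Theorem~\ref{main} what does.

\begin{theor}[Weak completeness with full explanation]\label{weak}
Let $\CS$ be any constant specification. If $\Gamma$ is consistent in $\LPb_{\CS}$ and some justification variable does not occur in $\Gamma$, then $\Gamma$ is satisfied in a fully explanatory Fitting model meeting $\CS$. In particular, $\LPb_{\CS}$ is weakly complete for these models.
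\end{theor}

\begin{proof}
Let $p$ be the missing variable and take the model given by Theorem~\ref{strong}. Redefine $\E(t,\varphi)$ to be $\W$ whenever $p$ occurs in $t$. Consider any of the evidence conditions. If the term in its conclusion contains $p$, the condition now holds trivially. Otherwise no term in its premises contains $p$, and the condition is unaffected. So we still have a Fitting model meeting $\CS$. Formulas without $p$ keep their truth values, and $[p]\theta$ is true whenever $\theta$ is true at all accessible worlds.
\end{proof}

The spare variable matters. With $\CS=\emptyset$, the set of all formulas $\neg\js{t}{}(\bot\to\bot)$ is consistent, as the empty evidence function shows. No fully explanatory model satisfies it.

\section{Saturated Worlds}

We turn to arbitrary consistent sets. To make $\M(\W)$ fully explanatory we must find, whenever $\theta\notin M^\#$, a world that contains $M^\#\cup\{\neg\theta\}$ and has \emph{the same domain} as $M$. There is an obstacle. It may happen that each $\varphi(a/y)$ has its own justification in $M$ while $\forall y\varphi$ has none, since the Barcan property applies only when a single term serves for all $a$. In a saturated world this cannot happen. If no term served for all $a$, then because of $+$ the conditions $\neg[t]\varphi$ on $y$ would be finitely satisfiable, and some element would satisfy them all. We will show that saturation overcomes every obstacle of this kind.

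To speak of saturation we regard worlds as classical structures. Let $\Lc$ be the classical language with equality that has a relation symbol $S_{\varphi,\vec x}$ for each formula $\varphi$ and each list $\vec x$ of distinct variables including $\fv(\varphi)$. It has size $\kappa$. A $\J$-world $M$ becomes an $\Lc$-structure when we let $S_{\varphi,\vec x}(\vec a)$ mean $\varphi(\vec a/\vec x)\in M$.

The structures obtained in this way are exactly the models of a first-order theory. The theory says first that $S_{\varphi,\vec x}(\vec a)$ and $S_{\psi,\vec y}(\vec b)$ are equivalent whenever $\varphi(\vec a/\vec x)$ and $\psi(\vec b/\vec y)$ are the same expression. This is first-order, since for given $\varphi,\psi,\vec x,\vec y$ it depends only on which entries of $\vec a,\vec b$ are equal. The theory then states the four clauses of Definition~\ref{world}, formula by formula. We identify a $\J$-world with its $\Lc$-structure.

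Recall that a structure is \emph{$\mu^+$-saturated} if every finitely satisfiable set of formulas in one variable, with at most $\mu$ parameters, is realized in it. We use the following existence theorem \cite[Lemma 5.1.4]{CK}: if $\mu\geq\kappa$, every infinite $\Lc$-structure of size at most $2^\mu$ has a $\mu^+$-saturated elementary extension of size $2^\mu$. Put
\[
\lambda_0=\kappa,\qquad\lambda_{n+1}=2^{\lambda_n},\qquad\lambda=\sup_n\lambda_n .
\]

\begin{defn}[Special worlds]
A $\J$-world $M$ over $\D$ is \emph{ample} if, for each $\D$-formula $\varphi$ with at most one free variable $y$, the set $\{a\mid\varphi(a/y)\in M\}$ is empty or infinite. It is \emph{special} if it is ample and is the union of an elementary chain $M_0\prec M_1\prec\cdots$ in which $M_n$ is $\lambda_n^+$-saturated and has size $\lambda_{n+1}$.
\end{defn}

\begin{pro}[Special extension]\label{special}
Let $|A|\leq\kappa$. Every consistent set of closed $A$-formulas is contained in a special $\J$-world over a superset of $A$.
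\end{pro}

\begin{proof}
Take $M$ over $\D$ from Proposition~\ref{henkin}, and let $\pi\colon\D\times\omega\to\D$ be the projection. The set $\{\theta\mid\pi(\theta)\in M\}$ is a $\J$-world over $\D\times\omega$, because $\pi$ is onto and commutes with the replacement of variables by parameters. It is ample, because the fibres of $\pi$ are infinite. It contains $M$ if we identify $a$ with $(a,0)$. Now apply the existence theorem successively for $\mu=\lambda_0,\lambda_1,\dots$ and take the union. Being an ample $\J$-world is expressed by a first-order theory, so it passes to this elementary extension.
\end{proof}

For the rest of this section, \emph{$\J$ has internalization and the Barcan property}.

\begin{lemma}[Closure]\label{closure}
For every $\J$-world $M$ over $\D$, the set $M^\#$ contains all derivable closed $\D$-formulas and is closed under modus ponens.
\end{lemma}

\begin{proof}
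If $\vdash\varphi$, then $\vdash[t]\varphi$ for some $t$, and so $[t](\varphi\tau)=([t]\varphi)\tau\in M$ for every assignment $\tau$. Closure under modus ponens is Lemma~\ref{basic}(1).
\end{proof}

\begin{defn}[Admissible maps]
Let $M$ and $N$ be $\J$-worlds over $\D$ and $\D'$. A partial injection $f$ from $\D$ to $\D'$ is \emph{admissible} if $f(\theta)\in N$ for every $\theta\in M^\#$ with $\pa(\theta)\subseteq\dom f$.
\end{defn}

\begin{pro}[Back and forth]\label{backforth}
If $M$ and $N$ are special, every finite admissible map extends to an admissible bijection from $\D$ onto $\D'$.
\end{pro}

\begin{proof}
Let $\D_n$ and $\D'_n$ be the domains of the members $M_n$ and $N_n$ of the two chains. Suppose $f\subseteq\D_n\times\D'_n$ is admissible and $|f|\leq\lambda_n$. We show that any element of $\D_n$ can be added to its domain, and any element of $\D'_n$ to its range, without leaving $\D_n\times\D'_n$.
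\smallskip

\textbf{Forth.} Let $a\in\D_n\setminus\dom f$. We need $b\in\D'_n$ such that $b\notin\ran f$ and, for $g=f\cup\{(a,b)\}$,
\[
g(\theta)\in N\quad\text{for all }\theta\in M^\#\text{ with }\pa(\theta)\subseteq\dom f\cup\{a\}.
\]
Each of these requirements on $b$ is an $\Lc$-formula with parameters in $\ran f$. Since $N_n$ is $\lambda_n^+$-saturated and $N_n\prec N$, it is enough to satisfy finitely many of them in $N$.

So take finitely many such $\theta$, and write their conjunction as $\varphi(a/y)$, with $y$ a new variable and $\pa(\varphi)\subseteq\dom f$. By Lemma~\ref{closure}, $\exists y\varphi\in M^\#$. Admissibility gives $\exists y f(\varphi)\in N$. Since $N$ is ample, $f(\varphi)(b/y)\in N$ for infinitely many $b$. We can therefore also avoid any finitely many members of $\ran f$.
\smallskip

\textbf{Back.} Let $b\in\D'_n\setminus\ran f$. For $a\notin\dom f$, the map $g=f\cup\{(a,b)\}$ is admissible iff
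\[
[t]g^{-1}(\eta)\notin M\quad\text{for all }t\text{ and all closed }\eta\notin N\text{ with }\pa(\eta)\subseteq\ran f\cup\{b\}.
\]
These requirements on $a$, and the inequalities saying that $a\notin\dom f$, are $\Lc$-formulas with parameters in $\dom f$. Again it is enough to satisfy finitely many, this time in $M$.

Take pairs $(t_1,\eta_1),\dots,(t_k,\eta_k)$ as above; we may assume $k\geq1$. Write $\eta_i=f(\varphi_i)(b/y)$, with $y$ new and $\pa(\varphi_i)\subseteq\dom f$. The $i$th requirement is then $[t_i]\varphi_i(a/y)\notin M$. If no $a\in\D$ met all $k$ requirements, we would have
\[
\forall y([t_1]\varphi_1\vee\dots\vee[t_k]\varphi_k)\in M .
\]
Lemma~\ref{basic}(5) would give $\forall y\bigvee_i\varphi_i\in M^\#$, and admissibility would give $\forall y\bigvee_i f(\varphi_i)\in N$. Instantiating at $b$ would put some $\eta_i$ in $N$, a contradiction. So some $a$ meets the requirements. Since $M$ is ample, infinitely many do, which takes care of the inequalities.
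\smallskip

Now let $f$ be finite, say $f\subseteq\D_m\times\D'_m$, and set $f_m=f$. Suppose $f_n\subseteq\D_n\times\D'_n$ is admissible and $|f_n|\leq\lambda_n$. The sets $\D_n$ and $\D'_n$ have size $\lambda_{n+1}$. Working inside $\D_{n+1}\times\D'_{n+1}$, add their elements one by one to the domain and the range, taking unions at limit stages. Unions of chains of admissible maps are admissible, since a formula has finitely many parameters. All maps along the way have size at most $\lambda_{n+1}$, so the two steps above apply. Call the result $f_{n+1}$. Then $\bigcup_{n\geq m}f_n$ is the required bijection.
\end{proof}

\section{The Canonical Model}

\begin{defn}[Canonical model]
The \emph{canonical model} of a consistent logic $\J$ is $\M(\W)$, where $\W$ is the set of all special $\J$-worlds over $\lambda$.
\end{defn}

\begin{pro}\label{canonical}
The canonical model satisfies every consistent set of formulas. If $\J$ has internalization and the Barcan property, it is fully explanatory.
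\end{pro}

\begin{proof}
The domain of a special world has size $\lambda$, and any bijection with $\lambda$ carries that world to a member of $\W$. So the first claim follows from Proposition~\ref{special} and the Truth Lemma.

For the second, let $M\in\W$ and let $\theta$ be closed, with $M\nVdash[t]\theta$ for every $t$. Then $\theta\notin M^\#$. Put $A=\pa(\theta)$. By Lemma~\ref{closure} the set
\[
\{\eta\in M^\#\mid\pa(\eta)\subseteq A\}\cup\{\neg\theta\}
\]
is consistent, so it is contained in a special world $N$ over a superset of $A$. The identity on $A$ is admissible from $M$ to $N$. By Proposition~\ref{backforth} it extends to an admissible bijection $f$. Let $N'=\{\eta\mid f(\eta)\in N\}$. Then $N'\in\W$ and $M^\#\subseteq N'$, and $\theta\notin N'$ because $f(\theta)=\theta$. Thus $\theta$ is false at a world accessible from $M$.
\end{proof}

\begin{theor}[Strong completeness with full explanation]\label{main}
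For any logic $\J$, in a language of any size $\kappa$, the following are equivalent.
\begin{enumerate}
\item $\J$ is strongly complete for its fully explanatory constant domain models.
\item $\J$ has internalization and the Barcan property.
\item Every consistent set is satisfied in a fully explanatory model of the form $\M(\W)$ with at most $\kappa$ worlds and at most $\kappa$ individuals.
\end{enumerate}
\end{theor}

\begin{proof}
We may assume $\J$ is consistent. That 3 implies 1 follows from the Truth Lemma.

Assume 1, and let $\varphi$ be a theorem. No fully explanatory model of $\J$ satisfies the set of all formulas $\neg[t]\varphi$. This set is therefore inconsistent, so $\vdash[t_1]\varphi\vee\dots\vee[t_k]\varphi$ for some terms $t_i$. By Lemma~\ref{basic}(2), $\vdash[t_1+\dots+t_k]\varphi$. This is internalization. Next, for arbitrary $t$, $\varphi$ and $y$, consider
\[
\{\forall y[t]\varphi\}\cup\{\neg[s]\forall y\varphi\mid s\text{ a term}\}.
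\]
If the first formula is true at $w$ under an assignment, then, the domain being constant, $\forall y\varphi$ is true under that assignment at all worlds accessible from $w$. So no fully explanatory model satisfies this set, and it too is inconsistent. Taking a sum of terms as before gives the Barcan property. Hence 2 holds.

Assume 2, and let $\Gamma$ be consistent. By Proposition~\ref{canonical}, the canonical model is fully explanatory and satisfies $\Gamma$ at some $M_*$ under some $\sigma$. Starting from $\{M_*\}$ and $\ran\sigma$, close off in $\omega$ steps to obtain a set $\W_0$ of its worlds and a set $\D_0\subseteq\lambda$, both of size at most $\kappa$, such that for all $M\in\W_0$ and all closed $\D_0$-formulas:
\begin{itemize}
\item if $\forall x\varphi\notin M$, then $\varphi(a/x)\notin M$ for some $a\in\D_0$;
\item if $\theta\notin M^\#$, then $\theta\notin N$ for some $N\in\W_0$ with $M^\#\subseteq N$.
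\end{itemize}
Let $M^-$ be the set of closed $\D_0$-formulas in $M$. By the first property $M^-$ is a $\J$-world over $\D_0$ for each $M\in\W_0$. Also $M^\#\subseteq N$ implies $(M^-)^\#\subseteq N^-$. By the second property and the Truth Lemma, $\M(\{M^-\mid M\in\W_0\})$ is fully explanatory, and it satisfies $\Gamma$. Hence 3 holds.
\end{proof}

\begin{coro}[The criterion for $\LPb$]\label{mainlpb}
$\LPb_{\CS}$ is strongly complete for the fully explanatory Fitting models meeting $\CS$ iff it has internalization. In particular this holds for every axiomatically appropriate $\CS$, whether variant closed or not.
\end{coro}

\begin{proof}
Necessity follows from soundness and Theorem~\ref{main}. Sufficiency follows from Proposition~\ref{lpbprops}, Theorem~\ref{main} and Lemma~\ref{conditions}.
\end{proof}

Neither bound in Theorem~\ref{main} can be lowered in general. With $\kappa$ unary predicate symbols we can say that they denote disjoint nonempty sets. With $\kappa$ nullary symbols $Q_\xi$, the formulas $\js{p_0}{}\neg(Q_\xi\wedge Q_\zeta)$ for $\xi\neq\zeta$, together with all formulas $\neg\js{t}{}\neg Q_\xi$, require $\kappa$ worlds in a fully explanatory model.

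\section{The Case of First-Order $\mathsf{JT45}$}

The logic $\JT_{\CS}$ has an operation $?$ in place of $\jb$, and in place of \textbf{Bb} it has the scheme
\[
\textbf{B6}\qquad\neg\js{t}{X}\varphi\to\js{?t}{X}\neg\js{t}{X}\varphi .
\]
A \emph{Fitting model for $\JT$} has an equivalence relation $\R$ and strong evidence, and satisfies the conditions of Definition~\ref{fitting} with the $\jb$ Condition replaced by the following.
\begin{description}
\item[$?$ Condition] $\W\setminus\E(t,\varphi)\subseteq\E(?t,\neg\js{t}{X}\varphi)$ for all finite $X$ with $\pa(\varphi)\subseteq X\subseteq\D$.
\end{description}
In \cite{FS} this is stated for $X=\pa(\varphi)$. We include larger $X$, as in the $!$ Condition, so that the soundness proof \cite[Theorem 9.4]{FS} covers every instance of \textbf{B6}. The models constructed below satisfy both versions.

The next proof is Prior's derivation of the Barcan formula, made explicit in \cite[Proposition 9.1]{FS}. We check that internalization is all it needs.

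\begin{lemma}\label{prior}
If $\JT_{\CS}$ has internalization, it has the Barcan property.
\end{lemma}

\begin{proof}
Let $\beta=\forall y[t]\varphi$. Since $\vdash\neg[t]\varphi\to\neg\beta$, Lemma~\ref{basic}(4) gives a term $u$ with $\vdash[?t]\neg[t]\varphi\to[u]\neg\beta$. By \textbf{B6} and \textbf{B1}, $\vdash\neg[u]\neg\beta\to\varphi$. As $y$ is not free in the antecedent, $\vdash\neg[u]\neg\beta\to\forall y\varphi$. By Lemma~\ref{basic}(4) again, $\vdash[?u]\neg[u]\neg\beta\to[s]\forall y\varphi$ for some $s$. Finally $\vdash\beta\to[?u]\neg[u]\neg\beta$ by \textbf{B1} and \textbf{B6}.
\end{proof}

\begin{theor}[Strong completeness for $\JT$]\label{jt}
For every $\CS$, the logic $\JT_{\CS}$ is strongly complete for the Fitting models for $\JT$ meeting $\CS$. It is strongly complete for the fully explanatory ones iff it has internalization.
\end{theor}

\begin{proof}
We check that each $\M(\W)$ is a Fitting model for $\JT$ meeting $\CS$. The proof of Lemma~\ref{conditions} covers the shared conditions, and the Truth Lemma gives strong evidence. The $?$ Condition follows from \eqref{ev} and \textbf{B6}. For symmetry let $M\R N$. If $[t]\theta\notin M$, then \textbf{B6} gives $\neg[t]\theta\in M^\#\subseteq N$. So $N^\#\subseteq M^\#\subseteq M$. The claims now follow from soundness, the proof of Theorem~\ref{strong}, Theorem~\ref{main} and Lemma~\ref{prior}.
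\end{proof}

Theorem~\ref{weak}, on the other hand, has no analogue here. Negative introspection allows one sentence to imply a whole theory stored in the constant specification, and that theory can mention every term.

\begin{theor}[Non-axiomatizability]\label{hard}
In the usual countable language there is a decidable, variant closed $\CS$ such that the set of sentences valid in all fully explanatory Fitting models for $\JT$ meeting $\CS$ is $\Pi^1_1$-hard. Hence $\JT_{\CS}$ is not weakly complete for these models, and no recursive axiom system is sound and weakly complete for them.
\end{theor}

\begin{proof}
By Kleene's normal form theorem \cite[Chapter 16]{Rog}, there is a uniformly decidable sequence $T_1,T_2,\dots$ of trees of finite sequences of natural numbers such that $\{i\mid T_i\text{ has no infinite branch}\}$ is $\Pi^1_1$-complete.

Let $\rk t$ be the largest $j$ such that $p_j$ occurs in $t$, or $0$ if there is none. Take distinct nullary predicate symbols $Q_{m,n}$ for $m,n\in\omega$, and put $\alpha_m=(Q_{m,0}\to Q_{m,0})$. Let $\Sigma_i$ consist of the sentences
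\begin{align*}
&\neg(\js{t}{}\alpha_m\wedge\neg Q_{m,0}\wedge\dots\wedge\neg Q_{m,\rk t}) &&\text{for all }t\text{ and }m,\\
&\neg(Q_{0,n_0}\wedge\dots\wedge Q_{k,n_k}) &&\text{for all }\langle n_0,\dots,n_k\rangle\notin T_i .
\end{align*}
Let $\top$ be the axiom $\bot\to(\bot\to\bot)$, and define
\[
\CS=\{\js{c_0}{}\top\}\cup\{\js{c_i}{}(\top\to(\neg\js{p_0}{}\psi\to\top))\mid i\geq1,\ \psi\in\Sigma_i\}.
\]
This is a decidable constant specification. It is variant closed because the axioms it mentions are sentences. Put $e_i=(c_i\cdot c_0)\cdot{?p_0}$. We show that $\js{e_i}{}\top$ fails in some fully explanatory Fitting model meeting $\CS$ iff $T_i$ has an infinite branch. The theorem follows, since a $\Pi^1_1$-hard set is not recursively enumerable.
\smallskip

($\Rightarrow$) Suppose $\js{e_i}{}\top$ is false at a world $w$ of such a model. For $\psi\in\Sigma_i$, axioms \textbf{B6} and \textbf{B2} give $\vdash\neg\js{p_0}{}\psi\to\js{e_i}{}\top$. So by \textbf{B1} all of $\Sigma_i$ is true at $w$. By full explanation, each $\alpha_m$ has a justification at $w$. The sentences of the first kind then provide, for each $m$, a number $f(m)$ with $w\Vdash Q_{m,f(m)}$. By those of the second kind, $f$ is a branch of $T_i$.
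\smallskip

($\Leftarrow$) Let $f$ be an infinite branch of $T_i$, and let $\D$ have one element. We define a set $E(t)$ of closed $\D$-formulas for each term, together with a classical valuation. The atom $Q_{m,n}$ is \emph{true} iff $n=f(m)$, all other atoms are false, and a closed $\js{t}{X}\varphi$ is true iff $\varphi\in E(t)$. The \emph{head} of an implication is the head of its consequent, and any other formula is its own head. Set
\begin{align*}
E(c)&=\{\alpha\mid\js{c}{}\alpha\in\CS\}, & E(p_0)&=\Sigma_i,\\
E(t\cdot s)&=\{\psi\mid\varphi\to\psi\in E(t)\text{ for some }\varphi\in E(s)\}, & E(t+s)&=E(t)\cup E(s),\\
E(!t)&=\{\js{t}{X}\varphi\mid\varphi\in E(t)\}, & E(?t)&=\{\neg\js{t}{X}\varphi\mid\varphi\notin E(t)\},\\
E(\gen_x(t))&=\{\forall x\varphi\mid\varphi\in E(t)\}.
\end{align*}
Here $\varphi$ ranges over $\D$-formulas and $\pa(\varphi)\subseteq X\subseteq\D$. For $j\geq1$, let $E(p_j)$ consist of the true closed $\D$-formulas whose terms all have rank below $j$ and whose head is not an atom $Q_{m,0}$ with $f(m)>j$. This is a legitimate recursion, first on the rank of a term and then on its length.

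We claim that if a member of $E(t)$ has head $Q_{m,0}$, then $f(m)\leq\rk t$. This is an induction on $t$. For constants, for $p_0$ and for terms $?s$, all heads are $\bot$. For $!s$ and $\gen_x(s)$ no head is atomic. For the other $p_j$ the claim holds by definition, and $\cdot$ and $+$ produce no new heads.

Thus $\alpha_m\in E(t)$ implies $f(m)\leq\rk t$, so the sentences of the first kind in $\Sigma_i$ are true. Those of the second kind are true because $f$ is a branch. A second induction now shows that every member of every $E(t)$ is true. We have just dealt with $p_0$. Constants justify only tautologies, the other $p_j$ are covered by their definition, and each clause for an operation preserves the property.

Take the structure with one reflexive world $w$, with the atoms interpreted as above, and with $w\in\E(t,\varphi)$ iff $\varphi\in E(t)$. Since the members of $E(t)$ are closed and true, induction on $\theta$ shows that $w\Vdash\theta$ iff $\theta$ is true. In particular the evidence is strong. Instantiation holds because the members of $E(t)$ are closed. The other conditions hold, and $\CS$ is met, by construction. Each true closed formula belongs to $E(p_j)$ for all large $j$, so the model is fully explanatory.

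Finally, $E(c_i\cdot c_0)=\{\neg\js{p_0}{}\psi\to\top\mid\psi\in\Sigma_i\}$, and none of these antecedents belongs to $E(?p_0)$. Hence $E(e_i)$ is empty, and $\js{e_i}{}\top$ is false at $w$.
\end{proof}

\section{Other Frame Conditions}\label{frames}

Theorem~\ref{main} applies to every logic, but one usually also wants the accessibility relation to satisfy the expected conditions. In modal logic with the Barcan formula, universal conditions are known to behave well \cite{Tan}. The same happens here.

\begin{defn}[Tree conditions]
A \emph{tree condition} is given by a finite tree on nodes $0,\dots,n$, with root $0$, and two sets $U,V$ of pairs of nodes. It says: whenever $w_0,\dots,w_n$ are worlds with $w_i\R w_j$ for each node $i$ and child $j$ of $i$, then either $w_i\R w_j$ for some $(i,j)\in U$, or $w_i=w_j$ for some $(i,j)\in V$.

For each $e=(i,j)\in U$ choose a term $t_e$ and a formula $\varphi_e$, and label $i$ with $\neg[t_e]\varphi_e$ and $j$ with $\varphi_e$. For each $e=(i,j)\in V$ choose a formula $\psi_e$, and label $i$ with $\neg\psi_e$ and $j$ with $\psi_e$. Given terms $s_1,\dots,s_n$, define $\chi_i$, starting from the leaves, as the disjunction of the labels of $i$ and of the formulas $[s_j]\chi_j$ for the children $j$ of $i$. A logic \emph{expresses} the condition if, for every choice of labels, $\vdash\chi_0$ for some $s_1,\dots,s_n$.
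\end{defn}

Here are some tree conditions with their formulas $\chi_0$.
\begin{center}
\begin{tabular}{ll}
reflexive & $\neg[t]\varphi\vee\varphi$\\
transitive & $\neg[t]\varphi\vee[s_1][s_2]\varphi$\\
symmetric & $\varphi\vee[s_1]\neg[t]\varphi$\\
Euclidean & $[s_1]\neg[t]\varphi\vee[s_2]\varphi$\\
any two successors are comparable & $[s_1](\neg[t]\varphi\vee\psi)\vee[s_2](\neg[u]\psi\vee\varphi)$
\end{tabular}
\end{center}
Any tree condition can be expressed by one axiom scheme, taking the $s_j$ to be new operations applied to the terms $t_e$.

\begin{theor}[Completeness with frame conditions]\label{tree}
Let $\J$ have internalization and the Barcan property. Then $\J$ is strongly complete for its fully explanatory models that satisfy all the tree conditions it expresses. If $\vdash\neg[t]\bot$ for every $t$, these models are also serial.
\end{theor}

\begin{proof}
By Theorem~\ref{main} it is enough to show that each $\M(\W)$ satisfies each condition that $\J$ expresses. Suppose $M_0,\dots,M_n$ violate one. For $e=(i,j)\in U$ we have $M_i^\#\nsubseteq M_j$, so there are $t_e$ and $\theta_e$ with $[t_e]\theta_e\in M_i$ and $\theta_e\notin M_j$. For $e=(i,j)\in V$ the two worlds differ, so there is some $\eta_e\in M_i\setminus M_j$. Write $\theta_e=\varphi_e\rho$ and $\eta_e=\psi_e\rho$ for a single $\rho$. Under $\rho$, every label of $i$ is false at $M_i$. If $j$ is a child of $i$ and $\chi_j\rho\notin M_j$, then $[s_j](\chi_j\rho)\notin M_i$. By induction from the leaves, $\chi_0\rho\notin M_0$ whatever the $s_j$ are. So $\chi_0$ is never a theorem, a contradiction.

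For the last claim, at a world with no successors full explanation would supply a justification of $\bot$.
\end{proof}

This covers explicit counterparts of the fifteen logics of the modal cube, and of $\mathsf{S4.3}$. It does not cover \emph{convergence}, the condition that any two successors of a world have a common successor. Let $\mathsf{FOJ4.2b}_{\CS}$ be defined like $\LPb_{\CS}$, with two more binary operations and with the following first-order form of Fitting's scheme for $\mathsf{S4.2}$ \cite{Fit16}:
\[
\textbf{G}\qquad[\mathsf f(t,u)]\neg[t]\varphi\;\vee\;[\mathsf g(t,u)]\neg[u]\neg\varphi .
\]
The next proof adapts the known counterexample to completeness for quantified $\mathsf{S4.2}$ with the Barcan formula \cite{SS,Cre}.

\begin{theor}[Failure for convergence]
For every $\CS$, the logic $\mathsf{FOJ4.2b}_{\CS}$ is strongly complete for its models on convergent preorders. For no $\CS$ is it strongly complete for the fully explanatory ones among them.
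\end{theor}

\begin{proof}
The first claim follows from Theorem~\ref{strong}, since the single world of $\M(\{M\})$ is reflexive by \textbf{B1}.

For the second, fix unary predicate symbols $P,Q$ and a justification variable $p$, and put
\[
\alpha=\exists xPx\wedge\forall x(Px\to[p]Qx),\qquad\beta=\exists xPx\wedge\forall x(\neg Px\to[p]Qx).
\]
Let $\Gamma$ consist of $\neg[t]\neg\alpha$ and $\neg[t]\neg\beta$ for all terms $t$, together with
\[
\gamma=\forall x\bigl([p]\neg Px\vee[p](\exists zPz\to Px)\bigr)\qquad\text{and}\qquad[p]\neg\forall xQx .
\]

Suppose $\Gamma$ is true at $w$ in a fully explanatory model on a convergent preorder. Then $w$ has successors $v_1\Vdash\alpha$ and $v_2\Vdash\beta$. These have a common successor $v$, and $w\R v$. Let $a$ be any individual. If $v_1\Vdash Pa$, then $v\Vdash Qa$ by $\alpha$. Otherwise the second disjunct of $\gamma$ fails for $a$, so $v_2\Vdash\neg Pa$, and $v\Vdash Qa$ by $\beta$. Hence $v\Vdash\forall xQx$, which contradicts the last member of $\Gamma$.

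It remains to show that $\Gamma$ is consistent. Take the structure with domain $\omega$ whose worlds are the pairs $(S,i)$, where $S\subseteq\omega$ has infinite complement and $i\in\{0,1\}$. Put $(S,i)\R(S',i')$ iff $S\subseteq S'$ and $i\leq i'$. At $(S,i)$ let $Q$ denote $S$, and let $P$ denote the even numbers if $i=0$ and the empty set if $i=1$. All other predicates are empty, and $\E(t,\varphi)=\W$ throughout. Then $\alpha$ is true at $(\text{evens},0)$ and $\beta$ is true at $(\text{odds},0)$, and all of $\Gamma$ is true at $(\emptyset,0)$.

The schemes of Figure~\ref{axioms} are valid here by soundness. Suppose \textbf{G} failed for a closed instance $\theta$ of $\varphi$. Then $\theta$ would be true everywhere above some $(S_1,i_1)$ and false everywhere above some $(S_2,i_2)$. Moving upward, we may assume that $i_1=i_2=1$ and that $S_1$ and $S_2$ are infinite and contain $\pa(\theta)$. Some permutation of $\omega$ fixes each parameter of $\theta$ and carries $S_1$ onto $S_2$. It induces an isomorphism between the substructures generated by $(S_1,1)$ and $(S_2,1)$. So $\theta$ has the same truth value at both worlds, a contradiction. Thus \textbf{G} is valid. Since every term is evidence for every formula, the members of $\CS$ are valid too. The structure is therefore a model of the logic, and $\Gamma$ is consistent.
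\end{proof}

\section{Future Work}

Theorem~\ref{main} is exact, while Theorem~\ref{tree} gives only a sufficient condition. Our counterexample for convergence comes from an incomplete modal logic. We do not know whether this is the only source of failure for the Geach logics of \cite{Fit16}: if such a logic with the Barcan formula is Kripke complete, must its explicit counterpart, with internalization, be strongly complete for fully explanatory models on the same frames?

A second question concerns $\JT$. Internalization is sufficient for weak completeness with full explanation, and Theorem~\ref{hard} shows that some condition is needed. It would be good to have a description of the constant specifications for which weak completeness holds, particularly the schematic ones.

\begin{thebibliography}{99}

\bibitem{Art01} S.~Artemov. Explicit provability and constructive semantics. \emph{Bulletin of Symbolic Logic}, 7:1--36, 2001.

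\bibitem{Art12} S.~Artemov. The ontology of justifications in the logical setting. \emph{Studia Logica}, 100:17--30, 2012.

\bibitem{AY11} S.~Artemov and T.~Yavorskaya (Sidon). First-order logic of proofs. Technical Report TR-2011005, City University of New York, 2011.

\bibitem{CK} C.~C. Chang and H.~J. Keisler. \emph{Model Theory}. North-Holland, third edition, 1990.

\bibitem{Cre} M.~J. Cresswell. Incompleteness and the Barcan formula. \emph{Journal of Philosophical Logic}, 24:379--403, 1995.

\bibitem{Fit05} M.~Fitting. The logic of proofs, semantically. \emph{Annals of Pure and Applied Logic}, 132:1--25, 2005.

\bibitem{Fit14} M.~Fitting. Possible world semantics for first-order logic of proofs. \emph{Annals of Pure and Applied Logic}, 165:225--240, 2014.

\bibitem{Fit16} M.~Fitting. Modal logics, justification logics, and realization. \emph{Annals of Pure and Applied Logic}, 167:615--648, 2016.

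\bibitem{FS} M.~Fitting and F.~Salvatore. First-order justification logic with constant domain semantics. arXiv:1808.09875, 2018.

\bibitem{Mkr} A.~Mkrtychev. Models for the logic of proofs. In \emph{Logical Foundations of Computer Science}, LNCS 1234, pages 266--275. Springer, 1997.

\bibitem{Rog} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{SS} V.~Shehtman and D.~Skvortsov. Semantics of non-classical first order predicate logics. In P.~Petkov, editor, \emph{Mathematical Logic}, pages 105--116. Plenum Press, 1990.

\bibitem{Tan} Y.~Tanaka. Kripke completeness of infinitary predicate multimodal logics. \emph{Notre Dame Journal of Formal Logic}, 40:326--340, 1999.

\bibitem{YP} T.~Yavorskaya and E.~Popova. On semantics of first-order justification logic with binding modalities. arXiv:2512.07994, 2025.

\end{thebibliography}

\end{document}
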